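\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\widehat\mu_\omega}
\newcommand{\cS}{\mathcal S}

\title{Sharp integrability thresholds for the Fourier transform\\ of random Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random Bernoulli convolution
\[
\mu_\omega=\mathop{\circledast}_{k=1}^\infty\frac{\delta_0+\delta_{\lambda_1\cdots\lambda_k}}2,
\]
where the $\lambda_k$ are i.i.d.\ in a compact subinterval of $(0,1)$, with geometric mean $\lambda_g$. For uniformly distributed ratios, Baker, Koivusalo, Troscheit and Zhang proved that $\hm\in L^1$ almost surely if $\lambda_g>2/\pi$, and asked for the optimal threshold. We find the almost sure growth exponent of $\int_{-T}^T|\hm|^q$ for every $q>0$ and every non-atomic law of the ratios. We deduce that $2/\pi$ is the exact $L^1$ threshold for every non-atomic law that is not carried by a set of Hausdorff dimension zero, and we obtain all the $L^q$ thresholds. For the uniform law, integrability fails at the threshold itself. For absolutely continuous laws, and many singular ones, we also determine the exact polynomial decay exponent of $\hm$.
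\end{abstract}

\section{Introduction}

For $\lambda\in(0,1)$, the Bernoulli convolution $\nu_\lambda$ is the law of $\sum_{k\ge1}a_k\lambda^k$, where the digits $a_k\in\{0,1\}$ are independent and unbiased. Its regularity is sensitive to the arithmetic of $\lambda$. It is singular when $1/\lambda\in(1,2)$ is a Pisot number \cite{Er39}, but absolutely continuous for almost every $\lambda>1/2$ \cite{So}. Recent preprints give further singular parameters \cite{OAI} and new explicit parameters with a continuous density \cite{KK}. To our knowledge, it remains open whether $\nu_\lambda$ is absolutely continuous for all $\lambda$ close to $1$. See \cite{Sixty} for the history of the subject.

This paper concerns the model in which a new ratio is drawn at every step. Let $\omega=(\lambda_k)$ be i.i.d.\ with values in $W=[\lambda_{\min},\lambda_{\max}]\subset(0,1)$. \emph{Our standing assumption is that the law of $\lambda_1$ has no atoms.} Put
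\[
r_n=\lambda_1\cdots\lambda_n,\qquad \lambda_g=\exp\E\log\lambda_1,\qquad \chi=-\log\lambda_g,
\]
and let $\mu_\omega$ be the law of $\sum_k a_kr_k$ for fixed $\omega$. With the convention $\widehat\mu(\xi)=\int e^{-2\pi\mathrm i\xi x}\,d\mu(x)$,
\begin{equation}\label{eq:prod}
|\hm(\xi)|=\prod_{k\ge1}|\cos(\pi\xi r_k)|.
\end{equation}

Suppose for the moment that $\lambda_1$ is uniform on $W$. Peres, Simon and Solomyak \cite{PSS} showed that $\hm\in L^2$ almost surely when $\lambda_g>1/2$. The closest work to ours is that of Baker, Koivusalo, Troscheit and Zhang \cite{BKTZ}. Their main theorem states that $\hm\in L^1$ almost surely when $\lambda_g>2/\pi$, and they leave open whether this constant is optimal. They also prove that $\hm$ decays at some polynomial rate, whatever the value of $\lambda_g$. Both proofs use the fact that $\xi\lambda_1$ is nearly uniform modulo one for every large $\xi$.

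That fact can fail badly for a singular law. Our main result shows that the size of $\hm$ is nevertheless governed by $\lambda_g$ alone. For $q>0$ let
\[
m_q=\int_0^1|\cos\pi x|^q\,dx=\frac{\Gamma(\frac{q+1}2)}{\sqrt\pi\,\Gamma(\frac q2+1)},\qquad\text{so that}\quad m_1=\frac2\pi,\quad m_2=\frac12 .
\]

\begin{theorem}\label{thm:growth}
For every non-atomic law and every $q>0$, almost surely
\[
\lim_{T\to\infty}\frac1{\log T}\log\int_{-T}^T|\hm(\xi)|^q\,d\xi=\max\Big\{0,\;1-\frac{\log m_q}{\log\lambda_g}\Big\}.
\]
\end{theorem}

To pass from exponent zero to integrability we use Cram\'er's condition. Let $\eta_N$ be the law of $1/r_N$ and write $\eta=\eta_1$. Consider the hypotheses
\begin{itemize}
\item[(C)] $\limsup_{|\xi|\to\infty}|\widehat\eta_N(\xi)|<1$ for some $N$;
\item[(R)] $\lim_{|\xi|\to\infty}\widehat\eta_N(\xi)=0$ for some $N$.
\end{itemize}
Every absolutely continuous law satisfies (R). So does every law with finite $s$-energy for some $s>0$, such as a Cantor measure. Indeed, by a theorem of Bourgain \cite{Bo}, as sharpened in \cite{OSS}, the $N$-fold multiplicative convolution of a compactly supported probability measure of finite $s$-energy has polynomial Fourier decay when $N\ge2$ and $Ns>1$. A measure that is not carried by a set of Hausdorff dimension zero has a non-zero restriction of finite $s$-energy for some $s>0$. Every such law therefore satisfies (C).

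\begin{theorem}\label{thm:threshold}
Let $q>0$.
\begin{itemize}
\item[(a)] If $\lambda_g<m_q$, then $\hm\notin L^q(\R)$ almost surely.
\item[(b)] If $\lambda_g>m_q$ and {\rm(C)} holds, then $\hm\in L^q(\R)$ almost surely.
\item[(c)] If $\lambda_g=m_q$ and $\widehat\eta\in L^p(\R)$ for some $1\le p<\infty$, then $\hm\notin L^q(\R)$ almost surely.
\end{itemize}
In particular, if $\lambda_1$ is uniform on $W$, or has any square-integrable density, then $\hm\in L^1(\R)$ almost surely if and only if $\lambda_g>2/\pi$.
\end{theorem}

This settles the optimality question for the main theorem of \cite{BKTZ} and extends that theorem to singular laws. An extension to absolutely continuous laws, with a threshold depending on the law, was anticipated in \cite[Remark 1]{BKTZ}. In terms of $\lambda_g$, the threshold does not move. By Fourier inversion, (C) and $\lambda_g>2/\pi$ imply that $\mu_\omega$ almost surely has a continuous density, and hence that its support has interior points. We do not claim that $2/\pi$ is optimal for these two weaker properties.

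Under (R) we can also find the exact rates of decay. The function $f(q)=(\chi+\log m_q)/q$ tends to $+\infty$ at $0$. Since $m_q\asymp q^{-1/2}$ for large $q$, it tends to $0$ from below at infinity. Moreover
\begin{equation}\label{eq:qstar}
q^2f'(q)=q(\log m_q)'-\log m_q-\chi
\end{equation}
is strictly increasing, because $\log m_q$ is strictly convex. So $f$ has a unique minimiser $q_*$, and
\[
\rho:=-\frac{f(q_*)}{\chi}=\max_{q>0}\frac1q\Big(\frac{\log m_q}{\log\lambda_g}-1\Big)>0 .
\]

\begin{theorem}\label{thm:decay}
Assume {\rm(R)} and let $q>0$. Almost surely, as $T\to\infty$,
\[
\sup_{T\le\xi\le2T}|\hm(\xi)|=T^{-\rho+o(1)},\qquad
\int_T^{2T}|\hm(\xi)|^q\,d\xi=
\begin{cases}
T^{1-\log m_q/\log\lambda_g+o(1)},&q\le q_*,\\
T^{-\rho q+o(1)},&q\ge q_*.
\end{cases}
\]
\end{theorem}

Theorem \ref{thm:growth} can fail for laws with atoms: if $\lambda_k\equiv1/2$, then $\int_{-T}^T|\hm|$ grows only logarithmically. We do not know whether (C) can be dropped from Theorem \ref{thm:threshold}(b). The next result shows that dropping it would solve the classical problem mentioned above.

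\begin{proposition}\label{prop:barrier}
Suppose that, for some non-degenerate interval $W$, we have $\hm\in L^1$ almost surely for every non-atomic law on $W$. Then $\widehat\nu_\lambda\in L^1$ for every $\lambda$ sufficiently close to $1$.
\end{proposition}

The main idea behind Theorem \ref{thm:growth} is that the set where the Fourier transform of a non-atomic measure is large has gaps at many scales. Few frequencies can therefore return to this set often under repeated multiplication. Several other ingredients are borrowed. The constant $m_q$ arises by successive conditioning, as in \cite{BKTZ}, and a large deviation viewpoint on such Fourier transforms appears in \cite{Ts}. Products with independent random phases are studied in \cite{BCM}. We treat them by moment and concentration arguments familiar from cascades and directed polymers \cite{KP,CSY}, and the change at $q_*$ is the analogue of the freezing transition of \cite{DS}. We also use the Erd\H os--Kahane argument \cite{Er40,Ka} and a drift argument in the style of Lamperti \cite{La}.

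Theorems \ref{thm:growth}, \ref{thm:threshold} and \ref{thm:decay} are proved in Sections \ref{sec:growth}, \ref{sec:threshold} and \ref{sec:decay}, and Proposition \ref{prop:barrier} in Section \ref{sec:barrier}.

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

Put $a=1/\lambda_{\max}>1$, $b=1/\lambda_{\min}$ and $\phi(x)=|\cos\pi x|^q$. Periodic functions have period one, and $\int\psi$ denotes the integral over a period. Let $\beta_1,\beta_2,\ldots\in[a,b]$ be independent with law $\eta$, and set
\[
B_0=1,\qquad B_i=\beta_1\cdots\beta_i,\qquad Z_n(\psi,I)=\int_I\prod_{i=1}^n\psi(uB_i)\,du .
\]
A sequence of events holds \emph{with overwhelming probability} if the $n$th fails with probability at most $Ce^{-cn}$, for some $C,c>0$.

We first relate $Z_n$ to $\hm$. For a given $n$, take $\beta_i=1/\lambda_{n+2-i}$ for $1\le i\le n$. By \eqref{eq:prod},
\begin{equation}\label{eq:reverse}
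c\,\mathbf 1_{\{|u|\le1/4\}}\prod_{i=1}^n\phi(uB_i)\le|\hm(u/r_{n+1})|^q\le\prod_{i=1}^n\phi(uB_i),
\end{equation}
where $c=\prod_{j\ge0}\phi(a^{-j}/4)>0$. This choice of the $\beta_i$ depends on $n$. However, by the Borel--Cantelli lemma, an estimate that holds with overwhelming probability holds almost surely for all large $n$. For large $T$, let $n=n(T)$ be the least integer with $Tr_{n+1}\le1/8$. Then
\begin{equation}\label{eq:nT}
\frac1{8b}<Tr_{n+1}\le\frac18,\qquad\text{and}\qquad n(T)\sim\frac{\log T}\chi\quad\text{almost surely}.
\end{equation}
It therefore suffices to estimate $Z_n$.

\subsection*{Large Fourier coefficients of a non-atomic measure}

Call a Borel set $D\subset\R$ \emph{thin} if there is $c_D>0$ with the following property. For every $K\ge2$ there are finitely many Borel sets $S_j$, numbers $R_j\ge K$ and a probability vector $(\alpha_j)$ such that
\begin{itemize}
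\item[(T1)] no two points of $S_j$ are at a distance in $[R_j,KR_j]$;
\item[(T2)] $\sum_j\alpha_j\mathbf 1_{S_j}\ge c_D\mathbf 1_D$.
\end{itemize}
It is essential that $c_D$ does not depend on $K$. Borel subsets, invertible affine images and finite unions of thin sets are thin.

\begin{lemma}\label{lem:thin}
For every $\eps\in(0,1)$, the set $D=\{t:|\widehat\eta(t)|\ge\eps\}$ is thin.
\end{lemma}

\begin{proof}
Fix $K$, put $\eps'=\eps/(10K)$ and take an integer $M\ge16/(\eps\eps'^2)$. Write $\eta^Q$ for the normalised restriction of $\eta$ to $Q$. We choose partitions $\mathcal D_0,\dots,\mathcal D_M$ into dyadic intervals of lengths $\delta_0>\dots>\delta_M$, starting with $\delta_0\le1/(2K^2)$.

Given $\mathcal D_i$, choose one of its cells according to $\eta$, and then two independent points from the normalised restriction of $\eta$ to that cell. Let $Q,Q'\in\mathcal D_{i+1}$ contain these points, let $x,x'$ be their left endpoints, and put $d=|x-x'|$. The two points are almost surely distinct. So we can choose $\delta_{i+1}$ small enough that $d\ge\delta_{i+1}/\eps'$ with probability at least $1-\eps/8$.

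Now perform this experiment with $i$ uniform in $\{0,\dots,M-1\}$. If $d\ge\delta_{i+1}/\eps'$, set
\[
R=\frac1{2Kd}\ge K,\qquad S=\big\{t:|\widehat{\eta^Q}(t)|\ge\eps/2,\ |\widehat{\eta^Q}(t)-\widehat{\eta^{Q'}}(t)|\le\eps'\big\}.
\]
Otherwise set $R=K$ and $S=\emptyset$. The random pair $(S,R)$ takes finitely many values, and we take $(\alpha_j)$ to be its distribution.

Fix $t\in D$. The conditional expectations of $y\mapsto e^{-2\pi\mathrm ity}$ with respect to the $\mathcal D_i$ form a martingale in $L^2(\eta)$ bounded by $1$. Its increments are orthogonal, so $\E|\widehat{\eta^Q}(t)-\widehat{\eta^{Q'}}(t)|^2\le2/M$. Thus the second condition in $S$ fails with probability at most $\eps/8$. The first holds with probability at least $\eps/2$, because $\E|\widehat{\eta^Q}(t)|\ge\eps$. This gives (T2) with $c_D=\eps/4$.

Suppose that $t,t+s\in S$ with $R\le s\le KR=1/(2d)$. Then
\[
|\widehat{\eta^Q}(t+s)-e^{-2\pi\mathrm isx}\widehat{\eta^Q}(t)|\le2\pi s\delta_{i+1}\le\pi\eps',
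\]
and likewise for $Q'$ and $x'$. Hence $|e^{-2\pi\mathrm isx}-e^{-2\pi\mathrm isx'}|\,|\widehat{\eta^Q}(t)|\le(2\pi+2)\eps'<\eps/K$. But the left side is at least $\eps\sin(\pi sd)\ge2\eps sd\ge\eps/K$. This contradiction proves (T1).
\end{proof}

\subsection*{The upper bound}

For $k\in\Z$ and a function $g\ge0$, define
\[
\cS_{N,k}(g)=\sum_{l\in\Z}\sup\{g(u):\lfloor u\rfloor=k,\ \lfloor uB_N\rfloor=l\},\qquad\sup\emptyset=0 .
\]
We call the $l$th summand the \emph{weight} $g[k,l]$ of the step from $k$ to $l$. Clearly $\int_k^{k+1}g\le B_N^{-1}\cS_{N,k}(g)$. If $g(u)=g_1(u)g_2(uB_N)$, then
\begin{equation}\label{eq:chain}
\cS_{N+N',k}(g)\le\sum_l g_1[k,l]\,\cS'_{N',l}(g_2),
\end{equation}
where $\cS'$ is formed from $\beta_{N+1},\beta_{N+2},\ldots$.

Let $D$ be thin and let $\ell$ divide $N$. Cut $\{0,\dots,N-1\}$ into consecutive blocks of length $\ell$. A block is \emph{free} for $u$ if $uB_i\notin D$ for every $i$ in it. Let $v_{\ell,N}(u)$ be the total length of the free blocks. The next lemma is deterministic. It says that there are few orbits with few free blocks.

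\begin{lemma}\label{lem:count}
Fix $\ell$. Let $A_N$ be the supremum of $\cS_{N,k}(b^{-2v_{\ell,N}})$ over all $k\in\Z$ and all sequences $(\beta_i)$ in $[a,b]$. Then $h:=\lim N^{-1}\log A_N\le0$, the limit being taken along multiples of $\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $A_N$ is submultiplicative, so the limit exists and is an infimum. Suppose that $h>0$, so that all $A_N>1$. Fix a large multiple $L$ of $\ell$, and take the pairs $(S_j,R_j)$ for $K=b^{2L}$. Let $N=sL$, with $s$ large.

Points with $v_{\ell,N}(u)\ge N/2$ contribute at most $(b^N+2)b^{-N}\le3$. Any other $u$ has $uB_i\in D$ for at least $N/(2\ell)$ times $i<N$. By (T2), for one of the pairs $(S,R)$ it has $uB_i\in S$ for at least $c_DN/(2\ell)$ times $i<N$. We bound the contribution of the points assigned to a fixed pair.

For $0\le j<s$, let
\[
T_j=\{i<N:\ RB_{(j+1)L}\le B_i<RB_{(j+2)L}\}.
\]
Each $T_j$ has at most $C_1L$ elements, where $C_1=1+\log b/\log a$. Together these sets contain all but $O_{R,L}(1)$ of the times $i<N$. Record the itinerary $l_j=\lfloor uB_{jL}\rfloor$ of a point $u$. Call a step from $l$ to $l'$ at position $j$ \emph{special} if some $u$ with $l_j=l$ and $l_{j+1}=l'$ has $uB_i\in S$ for some $i\in T_j$. For large $s$, each itinerary under consideration has at least $c's$ special steps, where $c'=c_D/(4\ell C_1)$ is independent of $L$.

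Suppose that $u,u'$ have the same $l_j$, and that $uB_i,u'B_i\in S$ for the same $i\in T_j$. Then $|u-u'|B_i<B_i/B_{jL}<KR$. By (T1), $|u-u'|B_i<R$, and so $|u-u'|B_{(j+1)L}<1$. Consequently at most $2C_1L$ special steps leave a given $l$ at position $j$, each of weight at most $1$. All the steps leaving $l$ have total weight at most $A_L$. Summing over the pairs $(S,R)$, the positions of the special steps and the itineraries, we get
\[
A_{sL}\le3+C(L)\,2^s(2C_1L)^sA_L^{(1-c')s}.
\]
Letting $s\to\infty$ gives $h\le L^{-1}\log(4C_1L)+(1-c')L^{-1}\log A_L$. Letting $L\to\infty$ then gives $h\le(1-c')h$, a contradiction.
\end{proof}

We now choose a time scale on which most blocks are either free or contain few free sub-blocks. Blocks of the first kind are handled by conditioning, and those of the second kind by Lemma \ref{lem:count}.

\begin{lemma}\label{lem:upper}
Let $\psi\ge0$ be continuous and periodic, and let $\eps>0$. With overwhelming probability,
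\[
Z_n(\psi,[0,1])\le e^{\eps n}\max\Big\{\int\psi,\ \lambda_g\max\psi\Big\}^n .
\]
\end{lemma}

\begin{proof}
By approximation from above and scaling, we may assume that $\psi$ is a strictly positive trigonometric polynomial with maximum $1$. Put $m=\int\psi$ and $\Lambda=\max\{m,\lambda_g\}$. Expanding $\psi$ and applying Lemma \ref{lem:thin}, we see that
\[
D=\{u:\E\,\psi(u\beta_1)>me^\eps\}
\]
is thin. Define
\[
g_N(u)=\mathbf 1\{uB_i\notin D\text{ for }0\le i<N\}\prod_{i=1}^N\psi(uB_i).
\]
Choose $\delta\in(0,1)$ so that $\E\,\psi(u\beta_1)\le me^{2\eps}$ on the closed $\delta$-neighbourhood of $\R\setminus D$. Define $\widetilde g_N$ like $g_N$, with this neighbourhood in place of $\R\setminus D$. Successive conditioning gives $\E\,\widetilde g_N(u)\le(me^{2\eps})^N$. Since $\log\psi$ is Lipschitz and $B_i/B_N\le a^{i-N}$, we have $g_N(u)\le C\widetilde g_N(u')$ whenever $|u-u'|\le\delta/B_N$. Therefore
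\[
\E\big[B_N^{-1}\cS_{N,k}(g_N)\big]\le C'\,\E\int_{k-1}^{k+2}\widetilde g_N\le3C'(me^{2\eps})^N,
\]
with $C'$ independent of $N$ and $k$.

Put $\zeta_N=\min\{B_N^{-1},\lambda_g^N\}$, so that $\E\log(B_N^{-1}/\zeta_N)=O(\sqrt N)$. Fix an integer $M\ge2\eps^{-1}\log b$. By the last display and Lemma \ref{lem:count}, we can successively choose $1=\ell_0\mid\ell_1\mid\dots\mid\ell_M$ so that each pair $(\ell,N)=(\ell_{j-1},\ell_j)$ satisfies
\begin{equation}\label{eq:block}
\sup_k\E\big[\zeta_N\,\cS_{N,k}(g_N+b^{-2v_{\ell,N}})\big]\le(\Lambda e^{3\eps})^N,\qquad\E\log(B_N^{-1}/\zeta_N)<\eps N .
\end{equation}

As $\psi\le1$, we may assume that $\ell_M$ divides $n$. For the $j$th pair $(\ell,N)$, let $G_j(u)$ be the product over the $n/N$ blocks of the functions $g_N+b^{-2v_{\ell,N}}$. Here each function is formed from the $\beta_i$ of its own block and evaluated at the position of the orbit of $u$ at the start of that block. Let $\zeta^{(j)}$ be the corresponding product of the $\zeta_N$.

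For each $u$, the numbers $v_{\ell_j,n}(u)\in[0,n]$ are non-increasing in $j$. Hence $v_{\ell_{j-1},n}(u)-v_{\ell_j,n}(u)\le n/M$ for some $j$. This difference is the total length of the free $\ell_{j-1}$-blocks lying in non-free $\ell_j$-blocks. In $G_j(u)$, keep the first summand on the free $\ell_j$-blocks and the second on the others. This shows that
\[
\prod_{i=1}^n\psi(uB_i)\le b^{2n/M}\sum_{j=1}^MG_j(u)\le e^{\eps n}\sum_{j=1}^MG_j(u).
\]
By \eqref{eq:chain}, \eqref{eq:block} and the independence of the blocks, $\E[\zeta^{(j)}\cS_{n,0}(G_j)]\le(\Lambda e^{3\eps})^n$. Markov's and Hoeffding's inequalities now show that, with overwhelming probability, $\zeta^{(j)}\cS_{n,0}(G_j)\le(\Lambda e^{4\eps})^n$ and $B_n^{-1}\le e^{\eps n}\zeta^{(j)}$ for all $j$. Then $Z_n(\psi,[0,1])\le M(\Lambda e^{6\eps})^n$. This suffices, as $\eps$ is arbitrary.
\end{proof}

\subsection*{The lower bound}

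We compare $Z_n$ with a product that has random phases. Let $\theta_1,\theta_2,\ldots$ be independent, uniform on $\R/\Z$, and independent of the $\beta_i$. Put
\[
\Phi_N(t)=\prod_{i=1}^N\phi(\theta_i+tB_i),\qquad Y_N=Y_N(\kappa)=\frac1\kappa\int_0^\kappa\Phi_N(t)\,dt\qquad(0<\kappa<1).
\]
We write $\E_\theta$ and $\PP_\theta$ for integration over the phases only, so $\E_\theta Y_N=m_q^N$. Call $q$ \emph{regular} if $N^{-1}\log Y_N(\kappa)\to\log m_q$ in probability for every $\kappa$.

\begin{lemma}\label{lem:regular}
Suppose that there is $\gamma\in(0,1]$ such that, for all $\kappa$ and $\eps>0$,
\begin{equation}\label{eq:moment}
\E_\theta Y_N^{1+\gamma}\le e^{\eps N}m_q^{(1+\gamma)N}
\end{equation}
with probability tending to $1$. Then $q$ is regular. In particular, $q$ is regular if $\lambda_g\le m_q$.
\end{lemma}

\begin{proof}
Fix the $\beta_i$. Let $Y^{(i)}$ be $Y_N$ with the $i$th factor omitted, and put $U_i=\log(Y^{(i)}/Y_N)\ge0$. Then $e^{-U_i}$ is the average of $\phi(\theta_i+tB_i)$ against a probability measure in $t$ that does not depend on $\theta_i$. By Jensen's inequality,
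\[
\int_0^1e^{U_i/(2q)}\,d\theta_i\le\int_0^1|\cos\pi x|^{-1/2}\,dx<\infty .
\]
The $i$th increment of the Doob martingale of $\log Y_N$ equals the $i$th increment of the Doob martingale of $-U_i$. Its absolute value therefore has a uniformly bounded conditional exponential moment of order $1/(2q)$. So its conditional moment generating function is at most $e^{Cs^2}$ for $|s|\le1/(4q)$. Chernoff's bound gives, for each $\delta>0$ and uniformly in the $\beta_i$,
\[
\PP_\theta\big(|\log Y_N-\E_\theta\log Y_N|>\delta N\big)\le2e^{-c(\delta)N}.
\]
On the other hand, \eqref{eq:moment} and H\"older's inequality give $\PP_\theta(Y_N\ge m_q^N/2)\ge c\,e^{-\eps N/\gamma}$. Taking $\eps<\gamma c(\delta)$, we conclude that $\E_\theta\log Y_N\ge N(\log m_q-2\delta)$ for large $N$. Hence $\log Y_N\ge N(\log m_q-3\delta)$ with probability tending to $1$. Markov's inequality gives the matching upper bound.

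For the last assertion, let
\begin{equation}\label{eq:auto}
\psi(s)=\int_0^1\phi(x)\phi(x+s)\,dx .
\end{equation}
Then $\psi$ is even, $\int\psi=m_q^2$ and $\max\psi\le m_q$. Also $\E_\theta Y_N^2\le2\kappa^{-1}Z_N(\psi,[0,1])$. If $\lambda_g\le m_q$, Lemma \ref{lem:upper} gives \eqref{eq:moment} with $\gamma=1$.
\end{proof}

To iterate this estimate we need a discrete version that avoids the zeros of $\phi$. For $0\le l<\lfloor B_N\rfloor$, let $w_l$ be the minimum of $\Phi_N$ on $[\kappa l/B_N,\kappa(l+1)/B_N]$. Put $\Sigma_N=\sum_lw_l\le b^N$.

\begin{lemma}\label{lem:cells}
There is $C_0=C_0(q)$ such that the following hold.
\begin{itemize}
\item[(a)] Let $\kappa$ be small, let $I$ be an interval, and let $N$ be large in terms of $|I|$. For all values of the $\theta_i$ and $\beta_i$, at least half of the points $t\in I$, in measure, satisfy $\Phi_N\ge e^{-C_0N}$ throughout $[t-\kappa/B_N,t+\kappa/B_N]$. In particular, for large $N$, at least two indices have $w_l\ge e^{-C_0N}$.
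\item[(b)] Let $q$ be regular and $\eps>0$. If $\kappa$ is small enough, then $\E\log\Sigma_N\ge N(\chi+\log m_q-\eps)$ for all large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_i(t)$ be the distance from $\theta_i+tB_i$ to $\frac12+\Z$, so that $\phi(\theta_i+tB_i)=\sin^q(\pi d_i(t))$. Put $s_i=(\kappa a^{i-N})^{1/2}$, and note that $\sum_{i\le N}s_i=O(\sqrt\kappa)$. Call $t$ \emph{safe} if $d_i(t)\ge s_i$ for all $i\le N$. Moving a safe $t$ by at most $\kappa/B_N$ changes $d_i$ by at most $s_i^2\le s_id_i(t)$. By concavity of the sine, for small $\kappa$,
\begin{equation}\label{eq:safe}
\Phi_N(t')\ge\prod_i(1-s_i)^q\,\Phi_N(t)\ge\tfrac12\Phi_N(t)\qquad(t\text{ safe},\ |t'-t|\le\kappa/B_N).
\end{equation}

(a) If $F\ge0$ is periodic, the mean of $F(\theta_i+tB_i)$ over $t\in I$ is at most $(1+a^{-i}/|I|)\int F$. So the proportion of unsafe points is $O(\sqrt\kappa+a^{-N/2}/|I|)\le1/4$, and the mean of $-\log\Phi_N$ is at most $2N\int|\log\phi|$. Now apply Markov's inequality and \eqref{eq:safe}. For the last assertion take $I=[0,\kappa]$.

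(b) Let $\mathsf G$ be the probability measure on $[0,\kappa/2]$ with density proportional to $\Phi_N$. Define $\mathsf G_i$ in the same way, omitting the $i$th factor. That factor is an increasing function of $d_i$, so $\mathsf G(d_i<s_i)\le\mathsf G_i(d_i<s_i)$. The right side has mean $2s_i$ over $\theta_i$. Thus, with probability $1-O(\sqrt\kappa)$, the safe points carry half of $\mathsf G$. In that case \eqref{eq:safe} gives $\Sigma_N\ge B_NY_N(\kappa/2)/8$. In all cases $\Sigma_N\ge e^{-C_0N}$, by (a). Regularity and the law of large numbers now give $N^{-1}\E\log\Sigma_N\ge\chi+\log m_q-O(\sqrt\kappa)-o(1)$.
\end{proof}

We next construct a measure on frequencies that branches in every block of $N$ steps. Such a measure gives little mass to thin sets, and this makes the phases in the following block asymptotically independent and uniform.

\begin{lemma}\label{lem:lower}
Let $q$ be regular, let $I$ be a bounded non-degenerate interval, and let $\eps>0$. With overwhelming probability, $Z_n(\phi,I)\ge e^{-\eps n}m_q^n$.
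\end{lemma}

\begin{proof}
Fix $\kappa$ and $N$ as in Lemma \ref{lem:cells}, with $C_0+\log b\le\eps N$. Write $n=n_0+kN$, where $n_0$ is large in terms of $|I|$ but bounded independently of $n$. Apply Lemma \ref{lem:cells}(a), with zero phases, to the middle half of $I$. It gives $x_0\in\kappa\Z$, depending only on $\beta_1,\dots,\beta_{n_0}$, such that $B_{n_0}^{-1}[x_0,x_0+\kappa]\subset I$ and $\prod_{i\le n_0}\phi(uB_i)\ge e^{-C_0n_0}$ on this interval.

\emph{Construction.} For fixed $(\beta_i)$ we define a Markov chain $x_0,\dots,x_k$. Given $x_j$, let $B'_i=B_{n_0+jN+i}/B_{n_0+jN}$. Form $w_l$ and $\Sigma_N$ from these products and the phases $\theta_i=x_jB'_i$. Set $x_{j+1}=x_jB'_N+\kappa l$ with probability
\[
p_l=\Big(1-\frac1N\Big)\frac{w_l}{\Sigma_N}+\frac{p'_l}N\le1-\frac1{2N},
\]
where $p'$ is uniform on the first two indices with $w_l\ge e^{-C_0N}$. By concavity in $(p_l)$,
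\[
\sum_lp_l\log\frac{w_l}{p_l}\ge\Big(1-\frac1N\Big)\log\Sigma_N-C_0\ge\log\Sigma_N-\eps N .
\]
Let $\sigma_j$ be the law of $x_j$; it depends only on the $\beta_i$ with $i\le n_0+jN$. Let $X_j$ be the $\sigma_j$-average of the value of $\log\Sigma_N$ used at step $j$.

Distinct paths of the chain give non-overlapping intervals $B_n^{-1}[x_k,x_k+\kappa]\subset I$. On each of them, the integrand of $Z_n$ is at least $e^{-C_0n_0}$ times the product of the $w_l$ along the path. Jensen's inequality over paths yields
\begin{equation}\label{eq:jensen}
\log\big(B_nZ_n(\phi,I)\big)\ge\sum_{j<k}(X_j-\eps N)-O(1).
\end{equation}

\emph{Thin sets have small mass.} We claim that $\sigma_j(D)\to0$ as $j\to\infty$ for each thin $D$, uniformly in $n_0$ and the $\beta_i$. Rescale all the intervals of the construction to the coordinate of $x_j$. Those of generation $j-i$ then have a common length $L_i$, where $L_0=\kappa$ and $a^N\le L_{i+1}/L_i\le b^N$.

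Let $h$ be large, and let $(S,R)$ be one of the pairs for $D$ and $K=b^{N(h+1)}$. Take the least $i$ with $L_i\ge R$. For large $j$ we have $i+h\le j$, and $L_{i+h}\le KR$. By (T1), the points of $S$ in one interval of length $L_{i+h}$ are pairwise less than $R$ apart. They therefore meet at most two of its descendants of length $L_i$. Each of these has conditional probability at most $(1-\frac1{2N})^h$. By (T2), $\sigma_j(D)\le2c_D^{-1}(1-\frac1{2N})^h$ for large $j$, which proves the claim.

\emph{Equidistribution.} Take any sequence of possible measures $\sigma_j$ with $j\to\infty$. Let $x$ have law $\sigma_j$, and denote the multipliers of an independent block again by $\beta_1,\dots,\beta_N$. For $(k_i)\in\Z^N\setminus\{0\}$ and $(t_i)\in\R^N$, integrating first over $\beta_1$ gives
\[
\Big|\E\int e^{-2\pi\mathrm i\sum_i(k_ixB_i+t_i\beta_i)}\,d\sigma_j(x)\Big|\le\E\int|\widehat\eta(xy+t_1)|\,d\sigma_j(x),\qquad y=\sum_ik_i\frac{B_i}{B_1}.
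\]
Since $\eta$ has no atoms, $y\ne0$ almost surely. For fixed $y\neq0$, the inner integral on the right tends to $0$, by Lemma \ref{lem:thin} and the claim. By dominated convergence, so does its expectation. Hence $((xB_i\bmod1)_i,(\beta_i)_i)$ converges in law to $((\theta_i)_i,(\beta_i)_i)$ with independent uniform phases.

The function $\log\Sigma_N$ is bounded, and it is continuous outside the null set $\{B_N\in\Z\}$. Since the sequence $\sigma_j$ was arbitrary, the conditional expectation of $X_j$ given the earlier $\beta_i$ tends uniformly to the quantity $\E\log\Sigma_N$ of Lemma \ref{lem:cells}(b). By the Azuma--Hoeffding inequality, with overwhelming probability,
\[
\sum_{j<k}X_j\ge kN(\chi+\log m_q-2\eps)\qquad\text{and}\qquad\log B_n\le n(\chi+\eps).
\]
Now \eqref{eq:jensen} gives $\log Z_n(\phi,I)\ge n(\log m_q-5\eps)$ for large $n$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
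The function $|\hm|$ is even. With $n=n(T)$, \eqref{eq:reverse} and \eqref{eq:nT} give
\[
cT\,Z_n\big(\phi,[0,\tfrac1{8b}]\big)\le\int_0^T|\hm|^q\le8bT\,Z_n(\phi,[0,1]).
\]
By Lemma \ref{lem:upper}, the right side is almost surely at most $T^{1+\max\{\log m_q,-\chi\}/\chi+o(1)}$. This is the required upper bound. The lower bound is trivial if $\lambda_g\ge m_q$. Otherwise $q$ is regular by Lemma \ref{lem:regular}, and the lower bound follows from Lemma \ref{lem:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

We need two further lemmas. The first extends \cite[Theorem 3]{BKTZ} and, like it, follows Erd\H os and Kahane. We write $\|x\|$ for the distance from $x$ to $\Z$, and $[x]$ for the nearest integer, with ties rounded up.

\begin{lemma}\label{lem:EK}
Assume {\rm(C)}. There is $\rho_0>0$ such that almost surely $|\hm(\xi)|=O(|\xi|^{-\rho_0})$.
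\end{lemma}

\begin{proof}
Keeping only every $N$th factor in \eqref{eq:prod}, we may assume that (C) holds with $N=1$. As $\eta$ has no atoms, $|\widehat\eta(K)|<1$ for all $K\ne0$, so $\sup_{K\in\Z\setminus\{0\}}|\widehat\eta(K)|<1$. Hence there are $\delta\in(0,\frac12)$ and $c>0$ with $\PP(\|K\beta_1\|<\delta)\le1-c$ for all non-zero integers $K$.

For $u\in[1,b]$, put $K_i=[uB_i]\ge1$. Then
\begin{equation}\label{eq:rec}
K_i=[\beta_iK_{i-1}]+e_i,\qquad e_i\in\Z,\quad|e_i|\le b+1 .
\end{equation}
Call $i$ \emph{quiet} if $\|uB_{i-1}\|$ and $\|uB_i\|$ are both less than $\delta'=\delta/(b+1)$. In that case $e_i=0$ and $\|\beta_iK_{i-1}\|<\delta$.

We bound the probability that some $u\in[1,b]$ has at most $\alpha n$ non-quiet indices in $\{1,\dots,n\}$. There are at most $Ce^{H(\alpha)n}$ ways to choose $K_0$, these indices and their $e_i$, where $H(\alpha)\to0$ as $\alpha\to0$. For each choice, \eqref{eq:rec} defines $K_i$ as a function of $\beta_1,\dots,\beta_i$. The probability that $K_{i-1}\ne0$ and $\|\beta_iK_{i-1}\|<\delta$ at all the other indices is at most $(1-c)^{(1-\alpha)n}$. For small $\alpha$, the union bound is exponentially small.

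So, with overwhelming probability, every $u\in[1,b]$ satisfies
\[
\prod_{i=1}^n|\cos\pi uB_i|\le(\cos\pi\delta')^{\alpha n/2-1}.
\]
Every large $\xi$ has the form $u/r_{n+1}$ with $u\in[1,b]$, and then $\xi\le b^{n+2}$. The lemma follows from \eqref{eq:reverse}.
\end{proof}

At the critical value, the logarithm of the integral evolves under the shift like a centred random walk with a small error. This is incompatible with stationarity.

\begin{lemma}\label{lem:critical}
Suppose that $\lambda_g=m_q$ and $\widehat\eta\in L^p$ for some $1\le p<\infty$. Then almost surely
\[
V(\omega):=\int_\R\phi(\xi)|\hm(\xi)|^q\,d\xi=\infty .
\]
\end{lemma}

\begin{proof}
Write $\beta=1/\lambda_1$ and $\omega'=(\lambda_2,\lambda_3,\ldots)$. By \eqref{eq:prod},
\begin{equation}\label{eq:V}
\int_\R|\hm|^q=\beta V(\omega'),\qquad V(\omega)=\beta\int_\R\phi(\beta v)\,\phi(v)|\widehat\mu_{\omega'}(v)|^q\,dv\le bV(\omega').
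\end{equation}
Thus $\{V<\infty\}$ is shift-invariant up to a null set, and has probability $0$ or $1$. Suppose that it has probability $1$.

Put $y=\log V(\omega')$ and $y^+=\log V(\omega)$; these have the same law. Let $\sigma$ be the probability measure with density $e^{-y}\phi|\widehat\mu_{\omega'}|^q\le e^{-y}$. Then
\[
y^+=y+X+\log(1+\Delta/m_q),\qquad X=\log(m_q\beta),\qquad\Delta=\int\phi(\beta v)\,d\sigma(v)-m_q .
\]
The variable $X$ is bounded, centred, non-constant and independent of $\omega'$. For a non-zero integer $k$, H\"older's inequality gives
\[
\E\big[|\widehat\sigma(k\beta)|^2\mid\omega'\big]=\iint\widehat\eta(k(v-v'))\,d\sigma(v)\,d\sigma(v')\le\|\widehat\eta\|_p\,e^{-y/p}.
\]
The function $\phi$ is H\"older continuous and of bounded variation, so its Fourier series converges absolutely, by Zygmund's theorem. With $\delta=1/(4p)$, it follows that $\E[|\Delta|\mid\omega']\le Ce^{-2\delta y}$.

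Let $H(z)=z+e^{-\delta z}$, which is increasing on $[0,\infty)$. For a large $y_0\ge\|X\|_\infty$, define $G(z)=H(z)-H(y_0)$ for $z\ge y_0$, and $G(z)=0$ otherwise. Then $G$ is non-negative, non-decreasing and $1$-Lipschitz. If $y>y_0$, then
\[
\E[G(y+X)\mid\omega']\ge\E[H(y+X)\mid\omega']-H(y_0)=G(y)+ce^{-\delta y},\qquad c=\E e^{-\delta X}-1>0 .
\]
Replacing $y+X$ by $y^+$ lowers $G$ by at most $2|\Delta|/m_q$ if $|\Delta|\le m_q/2$, and by at most $y$ otherwise. So, if $y_0$ is large enough,
\[
\E[G(y^+)-G(y)\mid\omega']\ge ce^{-\delta y}-C(1+y)e^{-2\delta y}>0\qquad\text{on }\{y>y_0\}.
\]
On $\{y\le y_0\}$ this conditional expectation is non-negative.

On the other hand, $\min\{G(y^+),M\}-\min\{G(y),M\}$ has mean zero for every $M$. Its positive and negative parts increase with $M$ to those of $G(y^+)-G(y)$, and $G(y^+)-G(y)\le\log b$. Hence $\E[G(y^+)-G(y)]=0$. We conclude that $V\le e^{y_0}$ almost surely.

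By Fatou's lemma, $V$ is lower semicontinuous on $W^{\mathbb N}$. So this bound holds at every point of the support of $\PP$, and by \eqref{eq:V}, $\hm\in L^q$ at every such point. But the law of $\lambda_1$ conditioned on $\{\lambda_1<\lambda_g\}$ is non-atomic and has geometric mean less than $m_q$. Theorem \ref{thm:growth}, applied to that law, gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Part (a) follows from Theorem \ref{thm:growth}, and part (c) from Lemma \ref{lem:critical}. For (b), choose $q'<q$ with $m_{q'}<\lambda_g$. By Lemma \ref{lem:EK} and Theorem \ref{thm:growth}, almost surely
\[
\int_T^{2T}|\hm|^q\le CT^{-\rho_0(q-q')}\int_T^{2T}|\hm|^{q'}\le T^{-\rho_0(q-q')+o(1)}.
\]
This is summable over dyadic $T$. Finally, if $\lambda_1$ has a square-integrable density, then so does $1/\lambda_1$. In that case (C) holds and $\widehat\eta\in L^2$.
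\end{proof}

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

Throughout this section we assume (R). Away from the origin, this removes the second term of the maximum in Lemma \ref{lem:upper}.

\begin{lemma}\label{lem:annealed}
Let $\psi\ge0$ be continuous, periodic and not identically zero, and let $c,\eps>0$. There is $C$ such that, for all $n$ and all $|u|\ge c$,
\[
\E\prod_{i=1}^n\psi(uB_i)\le Ce^{\eps n}\Big(\int\psi\Big)^n .
\]
\end{lemma}

\begin{proof}
Suppose that $\widehat\eta_{N_0}$ vanishes at infinity, and fix $N$. Each non-trivial Fourier coefficient of the law of $(uB_{N_0+i}\bmod1)_{1\le i\le N}$ has the form $\E\,\widehat\eta_{N_0}(uy)$, where $y=\sum_ik_iB_{N_0+i}/B_{N_0}$ is almost surely non-zero. So this law tends to Lebesgue measure as $|u|\to\infty$. If $N$ is large and $|u|\ge u_0(N)$, we obtain
\[
\E\prod_{i=1}^{N_0+N}\psi(uB_i)\le2(\max\psi)^{N_0}\Big(\int\psi\Big)^N\le\Big(e^\eps\int\psi\Big)^{N_0+N}.
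\]
Since $|uB_i|\ge ca^i$, we can apply this conditionally to all but boundedly many consecutive blocks of length $N_0+N$.
\end{proof}

\begin{lemma}\label{lem:qstar}
Every $q<q_*$ is regular.
\end{lemma}

\begin{proof}
Write $m=m_q$. For small $\gamma\in(0,1]$ we have
\begin{equation}\label{eq:gamma}
\E[\lambda_1^\gamma]\,m_{q(1+\gamma)}\le m^{1+\gamma}.
\end{equation}
Indeed, the logarithm of the ratio of the two sides vanishes at $\gamma=0$, and its derivative there is the negative quantity \eqref{eq:qstar}.

Write $Y_N^{1+\gamma}=\kappa^{-1}\int_0^\kappa\Phi_N(t)Y_N^\gamma\,dt$, and for each $t$ translate $\theta_i$ by $-tB_i$. This gives
\[
\E Y_N^{1+\gamma}\le\kappa^{-\gamma}\,\E\Big[\Phi_N(0)\Big(\int_{-1}^1\Phi_N(s)\,ds\Big)^\gamma\Big].
\]
Cover $[-1,1]$ by the sets $\{1/b\le|s|B_k\le1\}$, $0\le k<N$, and $\{|s|B_N\le1\}$. Put $\phi_j(x)=\max_{|z|\le a^{-j}}\phi(x+z)$. The integral over the $k$th set is at most
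\[
B_k^{-1}\prod_{i\le k}\phi_{k-i}(\theta_i)\cdot F_k,\qquad F_k=\int_{1/b\le|u|\le1}\ \prod_{k<i\le N}\phi(\theta_i+uB_i/B_k)\,du,
\]
with the convention $F_N=2$. Note that $F_k$ is independent of $(\theta_i,\beta_i)_{i\le k}$.

Apply Jensen's inequality with the probability density $\prod_{k<i\le N}(\phi(\theta_i)/m)$, and then Lemma \ref{lem:annealed} to the function \eqref{eq:auto}, whose mean is $m^2$. We get
\[
\E\Big[F_k^\gamma\prod_{k<i\le N}\phi(\theta_i)\Big]\le m^{(1-\gamma)(N-k)}\Big(\E\Big[F_k\prod_{k<i\le N}\phi(\theta_i)\Big]\Big)^\gamma\le Ce^{\eps N}m^{(1+\gamma)(N-k)}.
\]
Since $\int\phi_j^{1+\gamma}\to m_{q(1+\gamma)}$ as $j\to\infty$, \eqref{eq:gamma} shows that the first $k$ coordinates contribute at most
\[
\E[\lambda_1^\gamma]^k\prod_{j<k}\int\phi_j^{1+\gamma}\le Ce^{\eps N}m^{(1+\gamma)k}.
\]
As $x\mapsto x^\gamma$ is subadditive, $\E Y_N^{1+\gamma}\le C(N+1)e^{2\eps N}m^{(1+\gamma)N}$ for every $\eps>0$. Markov's inequality gives the hypothesis of Lemma \ref{lem:regular}.
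\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Put $\tau(q)=1+\chi^{-1}\log m_q$. By the definition of $q_*$, we have $\tau(q_*)=-\rho q_*$ and $\tau'(q_*)=-\rho$. Let $n=n(T)$. By \eqref{eq:nT}, the interval $r_{n+1}[T,2T]$ lies in $I_0=[\frac1{8b},\frac14]$, and it contains a member of a fixed finite family of intervals.

Choose a strictly positive Lipschitz periodic $\psi\ge\phi$ with $\int\psi\le e^\eps m_q$. Lemma \ref{lem:annealed} gives $Z_n(\psi,I_0)\le(e^{3\eps}m_q)^n$ with overwhelming probability. The logarithm of $\prod_{i\le n}\psi(uB_i)$ is $CB_n$-Lipschitz, so the maximum of this product on $I_0$ is at most $CB_nZ_n(\psi,I_0)$. Here $B_n\le8bT$. By \eqref{eq:reverse}, for each $q>0$ we almost surely have
\[
\int_T^{2T}|\hm|^q+\sup_{[T,2T]}|\hm|^q\le T^{\tau(q)+o(1)}.
\]
Taking $q=q_*$ gives the upper bound for the supremum. For $q>q_*$, the upper bound for the integral follows from $\int|\hm|^q\le\sup|\hm|^{q-q_*}\int|\hm|^{q_*}$.

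For $q<q_*$, the lower bound $\int_T^{2T}|\hm|^q\ge T^{\tau(q)-o(1)}$ follows from \eqref{eq:reverse} and Lemmas \ref{lem:qstar} and \ref{lem:lower}. Now let $q\ge q_*$, and take rationals $0<q_1<q_2<q_*$. The logarithm of the integral is convex in the exponent, so
\[
\liminf_{T\to\infty}\frac1{\log T}\log\int_T^{2T}|\hm|^q\ge\tau(q_2)+(q-q_2)\frac{\tau(q_2)-\tau(q_1)}{q_2-q_1}.
\]
As $q_1,q_2\to q_*$, the right side tends to $-\rho q$. Finally,
\[
\sup_{[T,2T]}|\hm|\ge\Big(\frac1T\int_T^{2T}|\hm|^q\Big)^{1/q}\ge T^{-\rho-1/q-o(1)},
\]
and we let $q\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:barrier}}\label{sec:barrier}

Let $\mathcal P$ be the space of all probability measures on $W$, with the weak topology. It is compact and metrisable, and the non-atomic measures form a dense $G_\delta$ subset. By Fatou's lemma, $E_M=\{\omega\in W^{\mathbb N}:\|\hm\|_1\le M\}$ is closed. Hence so is
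\[
\mathcal P_M=\{P\in\mathcal P:P^{\mathbb N}(E_M)\ge1/2\}.
\]
By hypothesis, the sets $\mathcal P_M$, $M\in\mathbb N$, cover the non-atomic measures. By Baire's theorem, one of them has non-empty interior.

As $\lambda\to1$, the finite set $W\cap\{\lambda^k:k\ge1\}$ converges to $W$ in the Hausdorff metric. So, for every $\lambda$ close enough to $1$, it carries a measure in this $\mathcal P_M$. In particular, some $\omega\in E_M$ consists of positive powers of $\lambda$. The corresponding $r_n$ are distinct positive powers of $\lambda$, so \eqref{eq:prod} gives $|\widehat\nu_\lambda|\le|\hm|$. Hence $\widehat\nu_\lambda\in L^1$. \qed

\end{document}
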